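\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pt}{\partial_t}
\newcommand{\Dt}{\Delta t}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Mp}{\mathfrak{M}}
\newcommand{\Md}{{\mathfrak{M}^*}}
\newcommand{\Tau}{\mathfrak{T}}
\newcommand{\sB}{\mathsf{B}}
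\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[A short convergence proof for DDFV schemes]
{A short convergence proof for discrete duality finite volume schemes
for doubly nonlinear degenerate hyperbolic-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreianov, Bendahmane and Karlsen proved that discrete duality finite
volume schemes for doubly nonlinear degenerate hyperbolic-parabolic
equations converge strongly, together with the discrete gradients, to the
unique entropy solution of the homogeneous Dirichlet problem. We give a
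short and self-contained proof of their theorem, which includes the
existence and uniqueness of the entropy solution and allows for merely
continuous nonlinearities. The main simplification concerns the boundary.
After extension by zero, one doubling of variables gives the Kato
inequality up to a boundary term which is antisymmetric in the two
solutions, so that it cancels when they are exchanged. On the discrete
side, one inequality supplies the existence of solutions, the a priori
estimates, and the weak and entropy formulations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the numerical approximation of the problem
\begin{equation}\label{eq:P}
\begin{cases}
\pt u+\Div \ff(u)-\Div\fa(\nabla A(u))=\So &\text{in } Q=(0,T)\times\Om,\\
u|_{t=0}=u_0 &\text{in }\Om,\\
u=0 &\text{on }\Sigma=(0,T)\times\partial\Om,
\end{cases}
\end{equation}
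in the setting of Andreianov, Bendahmane, Karlsen \cite{ABK}. The domain
$\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded polygon or
polyhedron.\footnote{As usual, $\Om$ is understood to lie locally on one
side of a Lipschitz graph. This is what permits the inward shift of
mollifiers, both in \cite[Appendix A]{ABK} and below.} The data are
measurable, and
\[
M:=\|u_0\|_{L^\infty(\Om)}+\int_0^T\|\So(t)\|_{L^\infty(\Om)}\,dt<\infty .
\]
The functions $\ff:\R\to\R^d$ and $A:\R\to\R$ are continuous and vanish at
zero, and $A$ is nondecreasing. The map $\fa:\R^d\to\R^d$ is continuous and
strictly monotone, and for some $p\in(1,\infty)$,
\[
\fa(\xi)=k(\xi)\xi,\qquad C^{-1}|\xi|^{p-2}\le k(\xi)\le C|\xi|^{p-2}
\quad(\xi\ne0).
\]
We put $k(0)=0$ and $p'=p/(p-1)$.

Scalar conservation laws, the porous medium equation and the evolution
$p$-Laplace equation are all of the form \eqref{eq:P}. For conservation
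laws, entropy solutions and the doubling of variables go back to Kruzhkov
\cite{Kru}; boundary conditions were treated by Bardos, LeRoux,
N\'ed\'elec \cite{BLN} and Otto \cite{Otto}. Carrillo \cite{Car} extended
the theory to degenerate diffusion with zero boundary data, and his method
is the one followed in \cite{ABK,ABKO}. Another approach to the boundary,
through weak normal traces and boundary layer sequences, is due to Mascia,
Porretta, Terracina \cite{MPT} and Michel, Vovelle \cite{MV}; see
\cite{AEJM} for a recent instance and more references. For $\fa(\xi)=\xi$,
convergence of finite volume schemes was shown in \cite{EGHM,MV} by means
of the entropy process solutions of Eymard, Gallou\"et, Herbin \cite{EGH}.

For general $\fa$, the main result of \cite{ABK} (Theorem 7.1 there) is the
convergence of a class of discrete duality finite volume (DDFV) schemes.
Some of the tools in its proof have since been streamlined, in
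Andreianov, Bendahmane, Hubert \cite{ABH} and, as regards compactness in
time, in Andreianov, Canc\`es, Moussa \cite{ACM}. We know of no other proof
of the theorem itself. Our goal is to prove it in full by a shorter route.
No result of \cite{ABK} and no well-posedness theorem is assumed. We use
only textbook analysis and the existence of Young measures, recalled in
\eqref{eq:young}.

Section \ref{sec:def} and Appendix A deal with the continuous problem, and
contain the main simplification. The uniqueness proof in \cite{ABK} doubles
the variables in the interior, doubles them again near the boundary for the
positive parts of the solutions, transfers the result to the negative
parts, and removes the remainders by an iterated limit of cut-off
functions. We extend the solutions by zero and double the variables once.
If $\lambda,\hat\lambda$ are the measures that describe the fluxes of two
solutions through $\Sigma$, and $\mathcal I\ge0$ is the Kato inequality to
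be proved, the outcome is
\[
\mathcal I\ \ge\ |\hat\lambda|-|\lambda| .
\]
The left-hand side is symmetric in the two solutions, so $\mathcal I\ge0$.
We have not found this argument in the literature. The handling of the
parabolic dissipation and the shifted mollifiers remain those of Carrillo.
Since any two process solutions are compared, the scheme itself proves
existence for \eqref{eq:P}, and the vanishing viscosity construction of
\cite{ABK} is not needed.

In Section \ref{sec:FV} we recall the schemes, in a notation that treats
both meshes and both dimensions at once. Section \ref{sec:calculus} proves
the basic discrete inequality. Its algebra comes from \cite{EGH,ABK}, but
the convective remainder is bounded directly, without conjugate convex
functions. Section \ref{sec:discrete} draws the consequences; no discrete
Poincar\'e inequality and no regularization of $A$ is involved. The main
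theorem is stated and proved in Section \ref{sec:conv}. There we replace the
estimate of time translates by the compensated compactness idea of
\cite{Mou,ACM}, and we pass to the limit in the diffusive entropy flux by
one argument for all $p$. Section \ref{sec:remarks} records which
assumptions are used where.

\section{Notions of solution and uniqueness}\label{sec:def}

Let $\sign^+=\mathbf 1_{(0,\infty)}$, $\sign^-=-\mathbf 1_{(-\infty,0)}$ and
$\sign=\sign^++\sign^-$. With a nondecreasing $\theta:\R\to\R$ we associate
\[
\eta_\theta(z)=\int_0^z\theta\,ds,\qquad
\fq_\theta(z)=\theta(z)\ff(z)-\int_0^z\ff\,d\theta,\qquad
A_\theta(z)=\int_0^z\theta\,dA ,
\]
the integrals being of Riemann--Stieltjes type. Brackets $\av{\cdot}$ denote
integration in an auxiliary variable $\alpha\in(0,1)$. We use Young
measures in the following form (see \cite{EGH}):
\begin{equation}\label{eq:young}
\left|\ \begin{array}{l}
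\text{if $(u_n)$ is bounded in $L^\infty(Q)$, there are a subsequence and}\\
\text{$\mu\in L^\infty(Q\times(0,1))$ such that
$\Phi(u_n)\wto\av{\Phi(\mu)}$ weak-$\star$ for all $\Phi\in C(\R)$.}
\end{array}\right.
\end{equation}

By a \emph{process} we mean a function $\mu\in L^\infty(Q\times(0,1))$ such
that $w=A(\mu)$ does not depend on $\alpha$ and lies in
$L^p(0,T;W^{1,p}_0(\Om))$. Given a process and a field $F\in L^{p'}(Q)^d$,
we set, for $\psi\in\D([0,T)\times\oOm)$,
\[
\E_\theta[\psi]=\int_Q\Av{\eta_\theta(\mu)\pt\psi
+\bigl(\fq_\theta(\mu)-\theta(\mu)F\bigr)\cdot\nabla\psi
+\theta(\mu)\So\psi}+\int_\Om\eta_\theta(u_0)\psi(0).
\]
This expression is additive in $\theta$, and
$|\E_\theta[\psi]|\le C\sup|\theta|\,\|\psi\|_{C^1}$. By Helly's theorem on
Stieltjes integrals and dominated convergence, it is continuous under
bounded pointwise convergence of $\theta$. We call the pair $(\theta,\psi)$
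\emph{admissible} if $\psi\ge0$ and if either $\theta(0)=0$ or $\psi$
vanishes near $\partial\Om$.

\begin{defi}[entropy and entropy process solutions]\label{def:sol}
A process $\mu$ is an entropy process solution of \eqref{eq:P} if, with
$F=\fa(\nabla w)$,
\begin{align}
\E_1[\psi]&=0 &&\text{for all }\psi\in\D([0,T)\times\Om),\label{eq:weak}\\
\E_\theta[\psi]&\ge0 &&\text{for all admissible $(\theta,\psi)$ with }
\theta=\sign^\pm(\cdot-c),\ c\in\R.\label{eq:entr}
\end{align}
If moreover $\mu$ does not depend on $\alpha$, it is an entropy solution.
\end{defi}

\begin{rem}
These entropy solutions are those of \cite[Definition 2.2]{ABK}. Indeed, for
$\theta=\sign^\pm(\cdot-c)$ the condition $\theta(0)=0$ means $\pm c\ge0$.
In that case $\eta_\theta(z)=(z-c)^\pm$ and
$\fq_\theta(z)=\theta(z)(\ff(z)-\ff(c))$. Otherwise these equalities hold up
to constants, which do not contribute when $\psi$ vanishes near
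$\partial\Om$. Finally, $\theta(u)\fa(\nabla w)=k(\nabla w)\nabla A_\theta(u)$.
\end{rem}

The set
\[
\Nn=\{0\}\cup\{b\in\R : A^{-1}(b)\text{ contains more than one point}\}
\]
is countable, so $\nabla w=0$ a.e.\ on $\{w\in\Nn\}$. For $\gamma\in C(\R)$ we
have $\int_0^z\gamma\,dA=\int_0^{A(z)}\gamma(A^{-1}(r))\,dr$. Hence, for any
process, $\int_0^\mu\gamma\,dA$ is a Lipschitz function of $w$. By the chain
rule it lies in $L^p(0,T;W^{1,p}_0(\Om))$, and
\begin{equation}\label{eq:chain}
\nabla\int_0^\mu\gamma\,dA=\gamma(\mu)\nabla w
\qquad\text{a.e.\ in }Q\times(0,1).
\end{equation}

The next lemma is a form of the chain rule of Alt, Luckhaus \cite{AL} (see
also \cite{Car,ABK}). It serves both for uniqueness and for the convergence
of the gradients.

\begin{lem}\label{lem:chain}
Let a process $\mu$ and a field $F\in L^{p'}(Q)^d$ satisfy \eqref{eq:weak}.

(i) As $t\downarrow0$ outside a null set, $\av{\mu}(t)\wto u_0$
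weak-$\star$ in $L^\infty(\Om)$.

(ii) If $\beta\in C^1(\R)$ is nondecreasing, $\beta(0)=0$, and
$0\le\psi\in\D((0,T)\times\oOm)$, then
\[
\E_{\beta\circ A}[\psi]=\int_Q\beta'(w)\,F\cdot\nabla w\;\psi .
\]
\end{lem}

\begin{proof}
Put $\bar\mu=\av\mu$ and $G=\av{\ff(\mu)}-F$.

(i) By \eqref{eq:weak}, for $\ph\in\D(\Om)$ the function
$t\mapsto\int_\Om\bar\mu(t)\ph$ agrees a.e.\ with a continuous function whose
value at $0$ is $\int_\Om u_0\ph$. Let $\ph$ run through a countable set
dense in $L^1(\Om)$.

(ii) Let $\theta=\beta\circ A$. The level sets of $A$ are intervals on which
$\eta_\theta$ is affine. Therefore $A(\bar\mu)=w$ and
$\eta_\theta(\bar\mu)=\av{\eta_\theta(\mu)}$. The function $v=\beta(w)\psi$ is
bounded and lies in $L^p(0,T;W^{1,p}_0(\Om))$. For small $\tau\ne0$ we may,
by density, test \eqref{eq:weak} with
$v_\tau(t)=\frac1\tau\int_t^{t+\tau}v$. This gives
\[
\int_Q\frac{\bar\mu(t)-\bar\mu(t-\tau)}{\tau}\,\theta(\bar\mu(t))\,\psi(t)
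=\int_Q G\cdot\nabla v_\tau+\So v_\tau .
\]
As $\eta_\theta$ is convex, the left-hand side is at least
$\frac1\tau\int_Q\eta_\theta(\bar\mu(t))(\psi(t)-\psi(t+\tau))$ if $\tau>0$,
and at most this quantity if $\tau<0$. Letting $\tau\to0$ from both sides,
we find
\[
\int_Q\eta_\theta(\bar\mu)\pt\psi+\beta(w)\bigl(G\cdot\nabla\psi+\So\psi\bigr)
+\beta'(w)\,G\cdot\nabla w\;\psi=0 .
\]
By \eqref{eq:chain}, applied to the components of $\gamma=\beta'(A)\ff$, we
have $\beta'(w)\av{\ff(\mu)}\cdot\nabla w=\Div\int_0^\mu\ff\,d\theta$.
Integrating this term by parts gives the claim.
\end{proof}

\begin{theo}\label{th:unique}
If $\mu$ and $\hat\mu$ are entropy process solutions of \eqref{eq:P}, then
$\mu(t,x,\alpha)=\hat\mu(t,x,\hat\alpha)$ for a.e.\ $(t,x,\alpha,\hat\alpha)$.
Thus there is at most one entropy process solution, and it is an entropy
solution.
\end{theo}

The proof is given in Appendix A.

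\section{The discrete duality finite volume (DDFV) schemes}\label{sec:FV}

This section restates the definitions of \cite[Section 3]{ABK}. We write
$|E|$ for the measure of a set $E$ in its own dimension.

\subsection{Double meshes}~

$\bullet$ The \emph{primal mesh} $\Mp$ is a Delaunay partition of $\Om$ into
simplices $K$ with circumcentres $x_K$. The faces lying in $\partial\Om$,
each with its own circumcentre, are added as \emph{boundary volumes}. If
$d=3$, every face is assumed to contain its circumcentre.

$\bullet$ The \emph{dual mesh} $\Md$ consists of the Vorono\"{\i} cells
$K^*\subset\Om$ of the vertices $x_{K^*}$ of $\Mp$. Such a cell is a boundary
volume if $x_{K^*}\in\partial\Om$. The letters $i,j$ stand for volumes of
either mesh, and $I$ is the set of volumes that are not boundary volumes.

$\bullet$ A face $K|L$ between primal neighbours determines a \emph{diamond}
$D$. If $d=2$, it is the quadrilateral $x_Kx_{K^*}x_Lx_{L^*}$, where
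$K|L=[x_{K^*},x_{L^*}]$. If $d=3$, it is the union of three tetrahedra
$x_Kx_Lx_{K^*}x_{L^*}$ (the \emph{subdiamonds}), one for each edge
$[x_{K^*},x_{L^*}]$ of $K|L$. The diamonds form a partition of $\Om$.

$\bullet$ We attach \emph{links} $e=(i,j)$ to $D$, and write $e\in D$. There
is one primal link $(K,L)$, with $\sigma_e=K|L$ and $m_e=\frac1d|\sigma_e|$.
For each edge $[x_{K^*},x_{L^*}]$ as above there is a dual link $(K^*,L^*)$,
with $m_e=\frac{d-1}d|\sigma_e|$. Here $\sigma_e$ is the corresponding piece
of the dual interface: the segment $[x_K,x_L]$ if $d=2$, and the triangle
spanned by $x_K$, $x_L$ and the midpoint of the edge if $d=3$. We set
\[
\ell_e=|x_j-x_i|,\qquad \nu_e=(x_j-x_i)/\ell_e .
\]
Both meshes are orthogonal: $\nu_e$ is the normal to $\sigma_e$ that points
from $i$ to $j$. In sums over $e\ni i$, the links are oriented away from
$i$. For $i\in I$, the sets $\sigma_e$, $e\ni i$, tile $\partial i$.

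$\bullet$ The \emph{size} of the double mesh $\Tau$ is the largest diameter of
a volume or a diamond. From the bound on the regularity constant
$\reg(\Tau)$ assumed in \cite{ABK} we retain only that
\begin{equation}\label{eq:reg}
\text{each $i\in I$ has at most $C$ neighbours, and }\diam(i)^d\le C|i| .
\end{equation}
Let $h_i=\sup_{x\in i}|x-x_i|$. Then $h_i\le C\diam(i)$. This is clear for a
dual cell; for a simplex, Cramer's rule bounds the circumradius by
$C\diam(i)^{d+1}/|i|$. Since also $|\partial i|\le C\diam(i)^{d-1}$,
\begin{equation}\label{eq:reg2}
\sum_{i\in I}\sum_{e\ni i}m_eh_i\le C .
\end{equation}

\subsection{Discrete functions, gradients and fluxes}~

$\bullet$ Let $\Dt>0$, $t_n=n\Dt$, $N=\lfloor T/\Dt\rfloor$ and
$h=\max\{\size(\Tau),\Dt\}$. Constants $C$ never depend on $h$.

$\bullet$ A \emph{discrete function} $v$ has one value $v_i$ per volume, and
$\delta_ev=v_j-v_i$. Those vanishing on the boundary volumes form the space
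$X_0$. Let $v^\Mp,v^\Md$ be the two piecewise constant functions on $\Om$
defined by $v$. We identify $v$ with the function on $\Om\times(0,1)$ equal
to $v^\Mp$ for $\alpha<1/d$ and to $v^\Md$ for $\alpha>1/d$. Thus
\[
\av v=\tfrac1d\,v^\Mp+\tfrac{d-1}d\,v^\Md .
\]
For $\ph\in\D(\oOm)$, the discrete function $\ph_h$ has the values
$\ph_i=\ph(x_i)$.

$\bullet$ The \emph{discrete gradient} $\nabla_hv$ equals, on the diamond $D$,
\begin{equation}\label{eq:grad}
\nabla_Dv=\frac1{|D|}\sum_{e\in D}m_e\,\delta_ev\;\nu_e .
\end{equation}
For a dual link in dimension three, $m_e\ell_e$ is twice the volume of the
subdiamond; in all other cases $m_e\ell_e=|D|$. So \eqref{eq:grad} is the
gradient of \cite{ABK}.

$\bullet$ The \emph{numerical convection flux} $g_e(a,b)$ is nondecreasing in
$a$ and nonincreasing in $b$, and $g_e(a,a)=\ff(a)\cdot\nu_e$. Reversing $e$
turns it into $-g_e(b,a)$. On bounded sets, the $g_e$ have a modulus of
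continuity independent of $e$ and $h$. We fix a common modulus $\omega$ for
$\ff$ on $[-M,M]$ and the $g_e$ on $[-M,M]^2$.

\subsection{The finite volume scheme}
Define $u^0,\So^n\in X_0$ by averaging $u_0$ over $i$ and $\So$ over
$(t_{n-1},t_n)\times i$, for $i\in I$. One looks for $u^1,\dots,u^N\in X_0$
such that, with $w^n=A(u^n)$, for all $i\in I$,
\begin{multline*}
|i|\,\frac{u^n_i-u^{n-1}_i}{\Dt}
+\sum_{e\ni i}|\sigma_e|\bigl(g_e(u^n_i,u^n_j)-\fa(\nabla_Dw^n)\cdot\nu_e\bigr)\\
+\frac{c_i}{\size(\Tau)}\sum_{i'}|i\cap i'|\,(w^n_i-w^n_{i'})=|i|\,\So^n_i .
\end{multline*}
Here $D$ is the diamond of $e$. In the penalization term, $i'$ runs over the
volumes of the other mesh, $c_i=d-1$ for primal $i$, and $c_i=1$ for dual
$i$. Multiply by $\frac1dv_i$ or $\frac{d-1}dv_i$, respectively, and sum.
The scheme takes the equivalent form
\begin{equation}\label{eq:scheme}
\int_\Om\bigl\langle(u^n-u^{n-1}-\Dt\,\So^n)\,v\bigr\rangle+\Dt\,\sB(u^n,v)=0
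\qquad\text{for all }v\in X_0,
\end{equation}
where $\sB(u,v)=\sC(u,v)+\sD(A(u),v)+\sP(A(u),v)$ and
\begin{gather*}
\sC(u,v)=\sum_{i\in I}\sum_{e\ni i}m_e\,g_e(u_i,u_j)\,v_i,\qquad
\sD(w,v)=\int_\Om\fa(\nabla_hw)\cdot\nabla_hv,\\
\sP(w,v)=\frac{d-1}{d\,\size(\Tau)}\int_\Om(w^\Mp-w^\Md)(v^\Mp-v^\Md).
\end{gather*}
The \emph{discrete solution} is $u_h(t)=u^n$ for $t_{n-1}\le t<t_n$, and
$u_h(t)=0$ for $t\ge t_N$. We write $w_h=A(u_h)$.

\section{Discrete calculus for DDFV schemes}\label{sec:calculus}

\subsection{The discrete gradient}
Every diamond has the reconstruction property
\begin{equation}\label{eq:frame}
\sum_{e\in D}m_e\ell_e\;\nu_e\otimes\nu_e=|D|\,\mathrm{Id},
\qquad\text{whence}\qquad \sum_{e\in D}m_e\ell_e=d\,|D| ;
\end{equation}
see Appendix B. Given $v$, there is a vector $\xi$ with
$\delta_ev=\ell_e\,\xi\cdot\nu_e$ for all $e\in D$: interpolate the dual
values affinely on $K|L$, and use the primal link for the normal component.
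By \eqref{eq:grad} and \eqref{eq:frame}, $\xi=\nabla_Dv$. Therefore
\begin{equation}\label{eq:product}
\delta_ev=\ell_e\,\nabla_Dv\cdot\nu_e,\qquad
|D|\,\nabla_Dv\cdot\nabla_D\tilde v
=\sum_{e\in D}\frac{m_e}{\ell_e}\,\delta_ev\,\delta_e\tilde v .
\end{equation}
In particular, $|\nabla_hA_\theta(u)|\le C|\nabla_hA(u)|$ if $|u|\le M$. For
$\ph\in\D(\oOm)$, $x\in D$ and $e\in D$ we have
$\delta_e\ph_h/\ell_e=\nabla\ph(x)\cdot\nu_e+O(h)$, so \eqref{eq:frame} also
gives
\begin{equation}\label{eq:consist}
\|\nabla_h\ph_h-\nabla\ph\|_{L^\infty}\le Ch\,\|\ph\|_{C^2}.
\end{equation}

In the next lemma, functions are extended by zero outside $\Om$, and
$\rho_\delta$ is a standard even mollifier in $x$.

\begin{lem}\label{lem:grad}
Let $v_h:(0,T)\to X_0$ be such that $\nabla_hv_h$ is bounded in $L^p(Q)$ and
$\av{v_h}\wto v$ weak-$\star$ in $L^\infty(Q)$ as $h\to0$. Then
$v\in L^p(0,T;W^{1,p}_0(\Om))$, $\nabla_hv_h\wto\nabla v$ in $L^p(Q)$, and
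$\|\av{v_h}-\rho_\delta*\av{v_h}\|_{L^1(Q)}\le C\delta$.
\end{lem}

\begin{proof}
Fix $t$. For a smooth field $\Phi$ on $\R^d$, with means $\Phi_e$ on
$\sigma_e$ and $\Phi_D$ on $D$,
\[
-\int_{\R^d}\av{v_h}\Div\Phi=\sum_em_e\,\delta_ev_h\,\nu_e\cdot\Phi_e,\qquad
\int_\Om\nabla_hv_h\cdot\Phi=\sum_D\sum_{e\in D}m_e\,\delta_ev_h\,\nu_e\cdot\Phi_D .
\]
By \eqref{eq:frame} and \eqref{eq:product},
$\sum_em_e|\delta_ev_h|\le d\|\nabla_hv_h\|_{L^1(\Om)}$. This bounds the total
variation of $\av{v_h}$ in $\R^d$, and the last claim follows. It also shows
that the two sums above differ by at most
$Ch\|\nabla\Phi\|_{L^\infty}\|\nabla_hv_h\|_{L^1(\Om)}$. Hence every weak limit
of $\nabla_hv_h$ is the gradient of $v$ in $(0,T)\times\R^d$. Finally, a
function of $W^{1,p}(\R^d)$ that vanishes outside the Lipschitz domain $\Om$
belongs to $W^{1,p}_0(\Om)$.
\end{proof}

\subsection{The basic inequality}
Put $\eps_h=\omega(\sqrt h)+\sqrt h$.

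\begin{prop}\label{prop:basic}
Let $u\in X_0$, $w=A(u)$, and let $\theta$ be continuous and nondecreasing.

(i) If $\theta(0)=0$, then $\sC(u,\theta(u))$, $\sD(w,\theta(u))$ and
$\sP(w,\theta(u))$ are nonnegative.

(ii) Let $|u|\le M$ and $0\le\ph\in\D(\oOm)$. If $\theta(0)=0$, or if $\ph$
vanishes on the boundary volumes, then
\begin{multline}\label{eq:basic}
\sB(u,\theta(u)\ph_h)\ge
\int_\Om\Bigl(k(\nabla_hw)\nabla_hA_\theta(u)\cdot\nabla_h\ph_h
-\av{\fq_\theta(u)}\cdot\nabla\ph\Bigr)\\
-C\eps_h\|\ph\|_{C^1}\bigl(1+\sC(u,u)+\sP(w,w)\bigr).
\end{multline}
\end{prop}

\begin{proof}
Part (i) will be the case $\ph\equiv1$ of \eqref{eq:DP} and \eqref{eq:C}.

\emph{Diffusion and penalization.} For all $a,b\in\R$,
\[
\theta(a)(A(b)-A(a))\le A_\theta(b)-A_\theta(a)\le\theta(b)(A(b)-A(a)).
\]
Hence, for any two volumes $i,j$,
\[
(w_j-w_i)\bigl(\theta(u_j)\ph_j-\theta(u_i)\ph_i\bigr)
\ge\bigl(A_\theta(u_j)-A_\theta(u_i)\bigr)(\ph_j-\ph_i).
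\]
By \eqref{eq:product} and $k\ge0$, it follows that
\begin{equation}\label{eq:DP}
\begin{split}
\sD(w,\theta(u)\ph_h)&\ge\int_\Om k(\nabla_hw)\nabla_hA_\theta(u)\cdot\nabla_h\ph_h,\\
\sP(w,\theta(u)\ph_h)&\ge\sP(A_\theta(u),\ph_h).
\end{split}
\end{equation}

\emph{Convection.} For $e=(i,j)$ write $g_e=g_e(u_i,u_j)$ and
\[
r_{i,e}=g_e-\ff(u_i)\cdot\nu_e,\qquad
H_{i,e}=\fq_\theta(u_i)\cdot\nu_e+\theta(u_i)\,r_{i,e};
\]
define $H_{j,e}$ likewise with the reversed link. By the definition of
$\fq_\theta$ and the monotonicity of the numerical flux,
\[
H_{i,e}+H_{j,e}=I^\theta_e:=\int_{u_i}^{u_j}
\bigl(g_e(s,s)-g_e(u_i,u_j)\bigr)\,d\theta(s)\ge0 .
\]
As $\sum_{e\ni i}m_e\nu_e=0$ for $i\in I$, we have
$\sC(u,\theta(u)\ph_h)=\sum_{i\in I}\sum_{e\ni i}m_eH_{i,e}\ph_i$. Let $\ph_e$
be the mean of $\ph$ on $\sigma_e$, and write $\ph_i=\ph_e-(\ph_e-\ph_i)$. For
a boundary volume $i$ we have $H_{i,e}\ph_e=\theta(0)g_e\ph_e=0$. With the
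divergence theorem in each $i\in I$, we obtain
\begin{equation}\label{eq:C}
\sC(u,\theta(u)\ph_h)=\sum_em_eI^\theta_e\ph_e
-\int_\Om\av{\fq_\theta(u)}\cdot\nabla\ph-R,
\end{equation}
where $R=\sum_{i\in I}\sum_{e\ni i}m_e\theta(u_i)r_{i,e}(\ph_e-\ph_i)$. In
particular $\sC(u,u)=\sum_em_eI_e^{\mathrm{Id}}$.

\emph{Remainders.} Let $|u|\le M$ and, by homogeneity, $\|\ph\|_{C^1}\le1$.
Since $|\ph_h^\Mp-\ph_h^\Md|\le C\size(\Tau)$,
\[
|\sP(A_\theta(u),\ph_h)|\le C\|w^\Mp-w^\Md\|_{L^1}\le C\sqrt{h\,\sP(w,w)} .
\]
Next, for every $\eps>0$,
\[
|r_{i,e}|\le\omega(\eps)+I^{\mathrm{Id}}_e/\eps .
\]
If $|u_j-u_i|\le\eps$, this holds because
$r_{i,e}=g_e(u_i,u_j)-g_e(u_i,u_i)$. Otherwise the integrand of
$I_e^{\mathrm{Id}}$, which has a constant sign, has modulus at least
$|r_{i,e}|-\omega(\eps)$ on an interval of length $\eps$ next to $u_i$. Taking
$\eps=\sqrt h$ and using \eqref{eq:reg2}, we get
$|R|\le C\omega(\sqrt h)+C\sqrt h\,\sC(u,u)$. This proves \eqref{eq:basic}.
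\end{proof}

\section{Properties of discrete solutions}\label{sec:discrete}

\subsection{Existence and a priori estimates}

\begin{prop}\label{prop:apriori}
For every $u^{n-1}\in X_0$, equation \eqref{eq:scheme} has a solution
$u^n\in X_0$. Every discrete solution satisfies $|u_h|\le M$ and
\begin{equation}\label{eq:energy}
\|\nabla_hw_h\|^p_{L^p(Q)}
+\sum_{n=1}^N\Dt\,\bigl(\sC(u^n,u^n)+\sP(w^n,w^n)\bigr)\le C .
\end{equation}
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:basic}(i) three times. Give $X_0$ the scalar
product $\int_\Om\av{uv}$. The left-hand side of \eqref{eq:scheme} defines a
continuous vector field in the unknown $u^n$. Since $\sB(u,u)\ge0$, this
field points outward on large spheres. By Brouwer's theorem it has a zero.

Next, take $v=(u^n-c)^+$ with $c=\max|u^{n-1}|+\Dt\max|\So^n|$. We get
$\int_\Om\av{v^2}\le0$, that is, $u^n\le c$. Likewise $u^n\ge-c$. By induction,
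$|u_h|\le M$.

Finally, take $v=\theta(u^n)$ with $\theta=\mathrm{Id}+A$, and use
\begin{equation}\label{eq:convex}
(u^n-u^{n-1})\,\theta(u^n)\ge\eta_\theta(u^n)-\eta_\theta(u^{n-1}).
\end{equation}
Summation gives $\sum_n\Dt\,(\sB(u^n,u^n)+\sB(u^n,w^n))\le C$. All six terms
that make up the summand are nonnegative, and \eqref{eq:energy} follows.
\end{proof}

\subsection{Approximate entropy inequalities}
Set
\[
L_h(\theta,\psi)=\int_Q\bigl\langle\eta_\theta(u_h)\pt\psi
+\theta(u_h)\So\psi\bigr\rangle+\int_\Om\eta_\theta(u_0)\psi(0).
\]

\begin{prop}\label{prop:approx}
Let $(\theta,\psi)$ be admissible, with $\theta$ continuous, and let
$0\le\zeta\in\D([0,T))$. As $h\to0$,
\begin{align}
\int_Q\Bigl(k(\nabla_hw_h)\nabla_hA_\theta(u_h)-\av{\fq_\theta(u_h)}\Bigr)
\cdot\nabla\psi&\le L_h(\theta,\psi)+o(1),\label{eq:approx}\\
\int_Q\zeta\,\fa(\nabla_hw_h)\cdot\nabla_hw_h&\le L_h(A,\zeta)+o(1).
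\label{eq:approxA}
\end{align}
\end{prop}

\begin{proof}
Let $\psi^n=\psi(t_n)_h$. For small $h$ we have $\psi^N=0$ and
$\theta(u^n)\psi^{n-1}\in X_0$. Insert this function in \eqref{eq:scheme}, use
\eqref{eq:convex}, and sum by parts in $n$:
\begin{multline*}
\sum_{n=1}^N\Dt\,\sB(u^n,\theta(u^n)\psi^{n-1})
\le\int_\Om\av{\eta_\theta(u^0)\psi^0}\\
+\sum_{n=1}^N\int_\Om\Av{\eta_\theta(u^n)(\psi^n-\psi^{n-1})
+\Dt\,\So^n\theta(u^n)\psi^{n-1}} .
\end{multline*}
The right-hand side is $L_h(\theta,\psi)+o(1)$, because $u_h$ is bounded,
$\psi$ is smooth, and the averaged data converge in $L^1$. To get
\eqref{eq:approx}, bound the left-hand side from below by \eqref{eq:basic}.
By \eqref{eq:energy}, the remainders add up to $O(\eps_h)$; by
\eqref{eq:consist} and \eqref{eq:energy}, replacing $\nabla_h\psi^{n-1}$ and
$\nabla\psi(t_{n-1})$ by $\nabla\psi$ costs $O(h)$. To get \eqref{eq:approxA},
take $(\theta,\psi)=(A,\zeta)$ and use $\sB(u^n,w^n)\ge\sD(w^n,w^n)$ instead.
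\end{proof}

\section{Convergence and the main result}\label{sec:conv}

\begin{theo}[{\cite[Theorem 7.1]{ABK}}]\label{th:main}
Problem \eqref{eq:P} has a unique entropy solution $u$. Let the meshes and
time steps be such that $h\to0$ and \eqref{eq:reg} holds uniformly, as is the
case if $\reg(\Tau)$ is bounded. Then discrete solutions exist, they are
bounded by $M$, and any choice of them satisfies
\begin{gather*}
u_h^\Mp\to u\ \text{ and }\ u_h^\Md\to u\quad\text{in $L^s(Q)$ for all }s<\infty,\\
\nabla_hA(u_h)\to\nabla A(u)\quad\text{in }L^p(Q).
\end{gather*}
\end{theo}

\begin{proof}
\textbf{(i)} \emph{Weak limits.} Existence of the discrete solutions and the
bound are in Proposition \ref{prop:apriori}. Start from any sequence
$h\to0$. Apply \eqref{eq:young} to $u_h^\Mp$ and $u_h^\Md$, and rescale the two
limits in $\alpha$ to the intervals $(0,\frac1d)$ and $(\frac1d,1)$. Along a
subsequence we obtain $\mu\in L^\infty(Q\times(0,1))$ and, by
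\eqref{eq:energy}, a field $F$ such that
\[
\av{\Phi(u_h)}\wto\av{\Phi(\mu)}\ \text{ weak-$\star$ for all }\Phi\in C(\R),
\qquad \fa(\nabla_hw_h)\wto F\ \text{ in }L^{p'}(Q).
\]
By Lemma \ref{lem:grad}, $w:=\av{A(\mu)}$ lies in $L^p(0,T;W^{1,p}_0(\Om))$ and
$\nabla_hw_h\wto\nabla w$.

\textbf{(ii)} \emph{The limit is a process.} Let $0\le\ph\in\D(\Om)$. By
\eqref{eq:basic} with $\theta=\pm1$ and by \eqref{eq:energy},
$\sum_n\Dt\,|\sB(u^n,\ph_h)|\le C$. So by \eqref{eq:scheme} the functions
$t\mapsto\int_\Om\av{u_h(t)\ph_h}$ are bounded in $BV(0,T)$, hence relatively
compact in $L^1(0,T)$. Writing $y_h=\av{u_h}-\av\mu$, we deduce that
$\int_\Om y_h\ph\to0$ in $L^1(0,T)$. By linearity and density this holds for
all $\ph\in L^1(\Om)$. Thus $\rho_\delta*y_h\to0$ in $L^1(Q)$ for fixed
$\delta$, by dominated convergence. Lemma \ref{lem:grad} now gives
\[
\int_Qy_h\av{w_h}=\int_Q(\rho_\delta*y_h)\av{w_h}
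+\int_Qy_h\bigl(\av{w_h}-\rho_\delta*\av{w_h}\bigr)=o(1)+O(\delta),
\]
so that $\int_Q\av{u_h}\av{w_h}\to\int_Q\av\mu w$. The bound on $\sP$ in
\eqref{eq:energy} shows that $w_h^\Mp-w_h^\Md\to0$ in $L^2(Q)$. Therefore
$\int_Q\av{u_hw_h}$ has the same limit. In other words,
$\int_Q\av{\mu A(\mu)}=\int_Q\av\mu\av{A(\mu)}$, or
\[
\int_Q\int_0^1\!\!\int_0^1\bigl(\mu(\alpha)-\mu(\alpha')\bigr)
\bigl(A(\mu(\alpha))-A(\mu(\alpha'))\bigr)\,d\alpha\,d\alpha'=0 .
\]
As $A$ is nondecreasing, $A(\mu)=w$ a.e., and $\mu$ is a process. Moreover,
\eqref{eq:approx} with $\theta=\pm1$ shows that $\mu$ and $F$ satisfy
\eqref{eq:weak}.

\textbf{(iii)} \emph{Convergence of the gradients.} Let
$b(t)=\int_\Om\av{\eta_A(\mu(t))}$. Lemma \ref{lem:chain}(ii) with
$\beta=\mathrm{Id}$ says that $b'=\int_\Om(\So w-F\cdot\nabla w)$ in
$\D'(0,T)$. Since $\eta_A(\mu)\ge\eta_A(u_0)+A(u_0)(\mu-u_0)$, Lemma
\ref{lem:chain}(i) gives $b(0+)\ge\int_\Om\eta_A(u_0)$. Hence, for
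$0\le\zeta\in\D([0,T))$,
\[
\lim_{h\to0}L_h(A,\zeta)=\int_0^Tb\,\zeta'+\int_Q\So w\zeta
+\zeta(0)\int_\Om\eta_A(u_0)\le\int_Q\zeta\,F\cdot\nabla w .
\]
Combined with \eqref{eq:approxA}, this yields $\int_Q\zeta E_h\to0$, where
\[
E_h=\bigl(\fa(\nabla_hw_h)-\fa(\nabla w)\bigr)\cdot(\nabla_hw_h-\nabla w)\ge0 .
\]
Let $Q'=(0,T')\times\Om$ with $T'<T$. Then $E_h\to0$ in $L^1(Q')$, and we
conclude in the classical way. Young's inequality gives
$|\nabla_hw_h|^p\le C(E_h+|\nabla w|^p)$. Along any subsequence on which
$E_h\to0$ a.e., this bound and the strict monotonicity of $\fa$ force
$\nabla_hw_h\to\nabla w$ a.e. The same bound makes $|\nabla_hw_h|^p$
equi-integrable on $Q'$. By Vitali's theorem,
\begin{equation}\label{eq:strong}
\nabla_hw_h\to\nabla w\ \text{ in }L^p(Q'),\qquad
\fa(\nabla_hw_h)\to\fa(\nabla w)\ \text{ in }L^{p'}(Q').
\end{equation}
In particular $F=\fa(\nabla w)$.

\textbf{(iv)} \emph{Entropy inequalities.} Let $(\theta,\psi)$ be admissible,
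with $\theta$ continuous. By Lemma \ref{lem:grad} and \eqref{eq:chain},
$\nabla_hA_\theta(u_h)\wto\theta(\mu)\nabla w$. By the remark after
\eqref{eq:product}, we can write $\nabla_hA_\theta(u_h)=|\nabla_hw_h|\,Y_h$ with
$Y_h$ bounded in $L^\infty$. By \eqref{eq:strong}, every weak-$\star$ limit
$Y$ of $Y_h$ satisfies $|\nabla w|\,Y=\theta(\mu)\nabla w$. Hence, in
$L^{p'}(Q')$,
\[
k(\nabla_hw_h)\nabla_hA_\theta(u_h)=|\fa(\nabla_hw_h)|\,Y_h
\ \wto\ |\fa(\nabla w)|\,Y=\theta(\mu)\,\fa(\nabla w).
\]
So \eqref{eq:approx} becomes $\E_\theta[\psi]\ge0$ in the limit. Taking
$\theta(z)=\pm\min\{1,(z-c)^\pm/\eps\}$ and letting $\eps\to0$, we obtain
\eqref{eq:entr}.

\textbf{(v)} \emph{Conclusion.} We have shown that $\mu$ is an entropy process
solution. By Theorem \ref{th:unique}, $\mu=u$ is the unique entropy solution.
Then
\[
\int_Q\av{(u_h-u)^2}=\int_Q\bigl(\av{u_h^2}-2u\av{u_h}+u^2\bigr)\to0 ,
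\]
so both components of $u_h$ converge to $u$ in $L^2(Q)$, and by boundedness in
every $L^s(Q)$, $s<\infty$. As the limit is unique, this convergence and
\eqref{eq:strong} hold for the whole family.

It remains to reach $T'=T$ in \eqref{eq:strong}. Extend $\So$ by zero and
continue the given discrete solutions up to the time $T+1$, by Proposition
\ref{prop:apriori}. Applied on $(0,T+1)$, \eqref{eq:strong} gives convergence of
their gradients in $L^p(Q)$. Setting these gradients to zero on $(t_N,T)$ does
not affect the convergence.
\end{proof}

\section{On the role of the assumptions}\label{sec:remarks}

$\bullet$ Theorem \ref{th:unique} uses only that $\fa$ is continuous and
monotone with $|\fa(\xi)|\le C|\xi|^{p-1}$. It holds in any bounded Lipschitz
domain, in any dimension.

$\bullet$ The regularity of the meshes enters only through
$h_i\le C\diam(i)$ and \eqref{eq:reg2}. Because test functions are sampled at
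the centres $x_i$, thin diamonds cause no difficulty in \eqref{eq:consist}.

$\bullet$ The penalization is needed at one point, in step (ii) above, to
compare $\av{u_hw_h}$ with $\av{u_h}\av{w_h}$.

\appendix
\section{Proof of uniqueness}

Let $\mu$ be an entropy process solution, $w=A(\mu)$ and $F=\fa(\nabla w)$.
Extend $\mu,w,F,\So$ by zero to $\Pi=(0,T)\times\R^d$. Then
$w\in L^p(0,T;W^{1,p}(\R^d))$, and $F=\nabla w=0$ a.e.\ on $\{w\in\Nn\}$. We
regard each $\E_\theta$ as a distribution on $\Pi$, and we abbreviate
\[
\E^\pm_c=\E_{\sign^\pm(\cdot-c)},\qquad \Kr_c=\E^+_c+\E^-_c,\qquad\lambda=\E_1 .
\]
By \eqref{eq:entr}, $\E^\pm_c\ge0$ on all of $\Pi$ when $\pm c\ge0$. Constants
integrate to zero against derivatives of $\psi\in\D(\Pi)$, so $\Kr_c$ is the
usual Kruzhkov expression:
\[
\Kr_c[\psi]=\int_\Pi\Av{|\mu-c|\,\pt\psi
+\sign(\mu-c)\bigl((\ff(\mu)-\ff(c)-F)\cdot\nabla\psi+\So\psi\bigr)} .
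\]
With $s_\eps(r)=\tanh(r/\eps)$, define the parabolic dissipation
\[
J_\eps(b,\psi)=\mathbf 1_{b\notin\Nn}\int_\Pi s_\eps'(w-b)\,F\cdot\nabla w\;\psi .
\]

The following lemma combines Carrillo's dissipation identity \cite{Car} with
the boundary term of \cite{BLN}.

\begin{lem}\label{lem:bdry}
The distribution $\lambda$ is a Radon measure on $\Pi$ carried by $\Sigma$.
For $0\le\psi\in\D(\Pi)$ we have $0\le J_\eps(b,\psi)\le C\|\psi\|_{C^1}$,
uniformly in $b$ and $\eps$, and
\begin{align}
\Kr_0[\psi]&\ge|\lambda|[\psi],\label{eq:K0}\\
\Kr_c[\psi]&\ge\lim_{\eps\to0}J_\eps(A(c),\psi)-|\lambda|[\psi]
\qquad\text{for all }c\in\R.\label{eq:Kc}
\end{align}
\end{lem}

\begin{proof}
The distributions $\E_0^\pm$ are nonnegative, hence are measures. Since $F=0$
a.e.\ on $\{w=0\}$,
\[
\lambda=\E^+_0-\E^-_0+\av{\mathbf 1_{\mu=0}}\So .
\]
So $\lambda$ is a measure, and by \eqref{eq:weak} it is carried by $\Sigma$.
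The last term does not charge $\Sigma$. Therefore
$|\lambda|\le\E_0^++\E_0^-$, which is \eqref{eq:K0}.

If $c\ne0$ and $\pm$ is the sign of $c$, then for all $z$,
\[
\sign(z-c)+\sign(c)=\sign^\pm(z-c)+\lim_{\tau\uparrow1}\sign^\pm(z-\tau c).
\]
Hence $\Kr_c+\sign(c)\lambda\ge0$, and this also holds for $c=0$. This proves
\eqref{eq:Kc} when $A(c)\in\Nn$.

For $b\notin\Nn$, let $\beta_\eps(r)=s_\eps(r-b)+s_\eps(b)$. By Lemma
\ref{lem:chain}(ii), $J_\eps(b,\psi)=\E_{\beta_\eps\circ A}[\psi]$, which gives
the bound on $J_\eps$. If $b=A(c)$, then
$\beta_\eps(A(z))\to\sign(z-c)+\sign(c)$ for all $z$. Thus
$J_\eps(b,\psi)\to\Kr_c[\psi]+\sign(c)\lambda[\psi]$, and \eqref{eq:Kc} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
Hats mark the objects attached to $\hat\mu$, and $\av\cdot$ now denotes
integration in both $\alpha$ and $\hat\alpha$. For $\xi\in\D(\Pi)$ set
\begin{multline*}
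\Phi_\xi(z,\hat z)=\Av{|\mu-\hat\mu|\,\pt\xi
+\sign(\mu-\hat\mu)\bigl(\ff(\mu)-\ff(\hat\mu)\bigr)\cdot\nabla\xi}\\
-\sign(w-\hat w)(F-\hat F)\cdot\nabla\xi ,
\end{multline*}
where $\mu,w,F,\xi$ are evaluated at $z=(t,x)$ and $\hat\mu,\hat w,\hat F$ at
$\hat z=(\hat t,\hat x)$. We shall show that
$\mathcal I[\xi]:=\int_\Pi\Phi_\xi(z,z)\,dz\ge0$ for $\xi\ge0$.

\textbf{(i)} \emph{The test function.} Cover $\oOm$ by finitely many open balls
$B$, each with an open truncated cone $\Gamma$ with vertex $0$ such that
$(B\cap\oOm)+\Gamma\subset\Om$. Fix one ball and $0\le\xi\in\D((0,T)\times B)$.
Take $0\le\varrho_n\in\D(\R\times\Gamma)$ of integral one, with supports
shrinking to the origin. For large $n$,
\[
\phi(z,\hat z)=\xi(z)\,\varrho_n(\hat z-z)
\]
belongs to $\D(\Pi\times\Pi)$. If $x\in\oOm$, then $\phi(z,\cdot)$ vanishes on
$\Sigma$.

\textbf{(ii)} \emph{Doubling of variables.} Apply \eqref{eq:Kc} to $\mu$ with
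$c=\hat\mu(\hat z,\hat\alpha)$ and $\psi=\phi(\cdot,\hat z)$, and integrate. By
dominated convergence,
\begin{equation}\label{eq:one}
\int_\Pi\bigl\langle\Kr_{\hat\mu}[\phi(\cdot,\hat z)]\bigr\rangle\,d\hat z
\ge\lim_{\eps\to0}\iint\mathbf 1_{\hat w\notin\Nn}\,s'_\eps(w-\hat w)\,
F\cdot\nabla w\;\phi-|\lambda|[\xi].
\end{equation}
Now consider $\hat\mu$ with $c=\mu(z,\alpha)$ and $\psi=\phi(z,\cdot)$. Here
\eqref{eq:Kc} holds with a \emph{plus} sign in front of $|\hat\lambda|[\psi]$.
Indeed, if $x\in\oOm$, this term is zero. If $x\notin\oOm$, then $c=0$ and the
assertion is \eqref{eq:K0}. Hence
\begin{equation}\label{eq:two}
\int_\Pi\bigl\langle\hat\Kr_{\mu}[\phi(z,\cdot)]\bigr\rangle\,dz
\ge\lim_{\eps\to0}\iint\mathbf 1_{w\notin\Nn}\,s'_\eps(w-\hat w)\,
\hat F\cdot\nabla\hat w\;\phi+|\hat\lambda|[\xi*\varrho_n].
\end{equation}
Replacing $\sign$ by $s_\eps$ and integrating by parts in $\R^d$, we also have
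\begin{multline}\label{eq:three}
\iint\sign(w-\hat w)\bigl(\hat F\cdot\nabla_x\phi-F\cdot\nabla_{\hat x}\phi\bigr)\\
=-\lim_{\eps\to0}\iint s'_\eps(w-\hat w)
\bigl(\hat F\cdot\nabla w+F\cdot\nabla\hat w\bigr)\phi .
\end{multline}
Add \eqref{eq:one}--\eqref{eq:three}. On the right, the factor of
$s_\eps'(w-\hat w)\phi$ is zero if $w\in\Nn$ or $\hat w\in\Nn$. Otherwise it is
$(F-\hat F)\cdot(\nabla w-\nabla\hat w)\ge0$. On the left, we may replace
$\sign(\mu-\hat\mu)$ by $\sign(w-\hat w)$ in front of $F$ and $\hat F$: the two
signs differ only if $w=\hat w\in\Nn$, and then $F=\hat F=0$. The derivatives of
$\phi$ then combine into $(\pt+\partial_{\hat t})\phi=\varrho_n\pt\xi$ and
$(\nabla_x+\nabla_{\hat x})\phi=\varrho_n\nabla\xi$. We arrive at
\begin{equation}\label{eq:sum}
\iint\Bigl(\Phi_\xi(z,\hat z)+|\So(z)-\So(\hat z)|\,\xi(z)\Bigr)
\varrho_n(\hat z-z)\ \ge\ |\hat\lambda|[\xi*\varrho_n]-|\lambda|[\xi].
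\end{equation}

\textbf{(iii)} \emph{Cancellation of the boundary terms.} Let $n\to\infty$. By
continuity of translations in $L^1$, the left-hand side of \eqref{eq:sum} tends
to $\mathcal I[\xi]$. Only the diffusion term needs a comment. In it we may
first replace $\hat F(\hat z)$ by $\hat F(z)$. As $y\to0$ in $\R^{1+d}$, the
factor $\sign(w(z)-\hat w(z+y))$ converges in measure on $\{w\ne\hat w\}$, while
$F=\hat F$ a.e.\ on $\{w=\hat w\}$. Since $\xi*\varrho_n\to\xi$ uniformly, we
obtain
\[
\mathcal I[\xi]\ge|\hat\lambda|[\xi]-|\lambda|[\xi].
\]
Exchanging $\mu$ and $\hat\mu$ leaves $\mathcal I[\xi]$ unchanged and reverses the
sign of the right-hand side. Therefore $\mathcal I[\xi]\ge0$.

By a partition of unity we may take $\xi=\zeta(t)$ near $\oOm$, with
$0\le\zeta\in\D(0,T)$. So the function $t\mapsto\int_\Om\av{|\mu-\hat\mu|}(t)$ is
nonincreasing outside a null set.

\textbf{(iv)} \emph{The initial datum.} Take $\psi=\psi(t)$ in \eqref{eq:entr},
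integrate over $c>0$ for $\sign^+$ and over $c<0$ for $\sign^-$, and add. This
gives, for a.e.\ $t$,
\[
\int_\Om\av{\mu^2}(t)\le\int_\Om u_0^2+2\int_0^t\!\!\int_\Om\So\av\mu .
\]
With Lemma \ref{lem:chain}(i), it follows that $\int_\Om\av{(\mu(t)-u_0)^2}\to0$
as $t\downarrow0$ outside a null set. The same holds for $\hat\mu$. Hence the
nonincreasing function of step (iii) starts from zero, and so it vanishes a.e.
\end{proof}

\section{The reconstruction property}

We prove \eqref{eq:frame}, which is \cite[Lemma 3.1]{ABK}, by a use of the
divergence theorem that is familiar from finite volume gradient
reconstructions (cf.\ \cite{DE}). If $d=2$, the two vectors $\nu_e$ are
orthonormal and $m_e\ell_e=|D|$, so there is nothing to prove.

Let $d=3$. Denote by $\tau$ the triangle $K|L$, by $o$ its circumcentre, and by
$P$ the orthogonal projection onto the directions parallel to $\tau$. The primal
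link contributes $|D|(\mathrm{Id}-P)$ to the sum in \eqref{eq:frame}. The edge of
$\tau$ that corresponds to a dual link $e$ has length $\ell_e$, direction $\nu_e$
and midpoint $o+r_en_e$, where $n_e$ is its outer normal in the plane of $\tau$
and $r_e\ge0$. The divergence theorem in this plane gives
\[
|\tau|\,P=\int_{\partial\tau}(x-o)\otimes n=\sum_{e\text{ dual}}\ell_er_e\;n_e\otimes n_e .
\]
Conjugation by a right-angle rotation of the plane replaces $n_e\otimes n_e$ by
$\nu_e\otimes\nu_e$ and leaves $P$ unchanged. Finally,
$|D|=\frac13|x_L-x_K|\,|\tau|$ and $m_e=\frac13|x_L-x_K|\,r_e$. So the dual links
contribute $|D|\,P$, and \eqref{eq:frame} is proved.

\end{document}
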